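\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[linktocpage]{hyperref}

\title{Relative Bott vanishing for birational morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\text{\bf Z}}
\def\Q{\text{\bf Q}}
\def\C{\text{\bf C}}
\def\P{\text{\bf P}}
\def\A{\text{\bf A}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\maketitle

Let $\pi\colon X\to Y$ be a projective morphism with $X$ smooth of dimension $n$. Say that $\pi$ satisfies {\it relative Bott vanishing} if
$$R^j\pi_*(\Omega^i_X\otimes A)=0$$
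whenever $j>0$, $i\geq 0$, and $A$ is a $\pi$-ample line bundle.

Fujino proved this for toric morphisms \cite{Fujino}, and so it holds for the blow-up of a smooth variety along a smooth center. That case is a basic tool in Totaro's classification of the Fano 3-folds with Bott vanishing. Totaro conjectured that relative Bott vanishing holds whenever $\pi$ is birational and $Y$ is smooth, and he expected the same for $Y$ toroidal \cite[Conjecture 4.1]{Totaro}. For arbitrary $\pi$, the known range was $i+j>n$ in characteristic zero, by the relative Kodaira-Akizuki-Nakano theorem.

We settle the conjecture by finding exactly the degrees in which it is true over $\C$. It holds on the whole line $j=n-1$, for a much larger class of singularities than predicted. It fails in all the remaining degrees. Recall that a normal variety $Y$ is of {\it klt type} if locally there is an effective $\Q$-divisor $\Delta$ with $(Y,\Delta)$ klt.

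\begin{theorem}
\label{main}
Fix integers $n\geq 2$, $i\geq 0$, and $j>0$.
\begin{enumerate}
\item Suppose that $j\geq n-1$ or $i+j>n$. Let $Y$ be a complex $n$-fold of klt type, $\pi\colon X\to Y$ a projective birational morphism with $X$ smooth, and $A$ a $\pi$-ample line bundle. Then $R^j\pi_*(\Omega^i_X\otimes A)=0$.
\item Suppose that $j\leq n-2$ and $i+j\leq n$. Over any algebraically closed field, there is a composite $\pi\colon X\to\A^n$ of two blow-ups along smooth centers and a $\pi$-ample line bundle $A$ with $R^j\pi_*(\Omega^i_X\otimes A)\neq 0$. Given $k>0$, we can arrange that $A$ is the $k$th power of a $\pi$-very ample line bundle.
\end{enumerate}
\end{theorem}

Part 1 can be checked \'etale locally on $Y$, and so it covers toroidal singularities. It makes no normal crossing assumption on the exceptional locus. For surfaces, we also give a short proof in every characteristic (section \ref{surfaces}). Thus the conjecture as stated is true in dimension at most 2 and false in every higher dimension. It even fails for an extremal contraction between smooth 4-folds, with $A=-K_X$ (Example \ref{extremal}).

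The main step in part 1 is the following result, for which nefness is enough.

\begin{theorem}
\label{nef}
Let $Y$ be a complex variety of klt type and of dimension $n\geq 2$. Let $\pi\colon X\to Y$ be a projective birational morphism with $X$ smooth. Then $R^{n-1}\pi_*L=0$ for every $\pi$-nef line bundle $L$.
\end{theorem}

For $n=2$, this goes back to Lipman, who proved it for all rational singularities \cite[Theorem 12.1]{Lipman}. On such a resolution, nef line bundles are generated by sections. In higher dimensions, a nef line bundle may have exceptional divisors in its base locus, and Theorem \ref{nef} is false for rational singularities (Example \ref{rational}).

For $L$ trivial, Theorem \ref{nef} is part of the rationality of klt singularities \cite[Theorem 5.22]{KM}. Baudin, Kawakami, and R\"osler proved that case in all characteristics \cite[Theorem 3.2]{BKR}, and Kawakami gave a log canonical variant \cite[Theorem 3.7]{Kawakami}. For 1-forms, the closest earlier result is the vanishing theorem of Greb, Kebekus, Kov\'acs, and Peternell for $R^{n-1}\pi_*$ of logarithmic forms that vanish on the boundary \cite[Theorem 14.1]{GKKP}. These results involve no ample or nef twist.

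Here is the method. By duality, we have to show that certain polar parts of differential forms along a fiber are zero. We filter them using a plt blow-up of $Y$, an idea used for example by Hacon and Witaszek \cite{HW}. On a local cyclic cover, the leading term of a polar part becomes logarithmic. Its powers can then be extended off the fiber by a version of Siu's induction \cite{Siu}, in the algebraic style of Hacon and McKernan \cite{HM}, and that contradicts the positivity of log discrepancies. The passage to 1-forms follows the pattern of van Straten-Steenbrink \cite{SS} and \cite{GKKP}. Since a line bundle need not have a connection, we replace their de Rham complex by a Koszul complex.

Our results concern morphisms. They leave open the other problem suggested by \cite{Totaro}, that of classifying the Fano varieties with Bott vanishing in higher dimensions.

\tableofcontents

\section{Known vanishing theorems}

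Here we collect the results to be used. The base field is $\C$ except in sections \ref{fail} and \ref{surfaces}. We often write line bundles additively.

First, let $f\colon V\to U$ be projective and birational, with $V$ smooth and $U$ affine. Every line bundle on $V$ is big over $U$. So the Kawamata-Viehweg theorem \cite[Theorem 1-2-3]{KMM} gives that
\begin{equation}
\label{kv}
H^j(V,K_V+M)=0\quad\text{for $j>0$ and $M$ nef over $U$.}
\end{equation}

Next is the logarithmic Akizuki-Nakano theorem for $\Q$-divisors, in the form given by Arapura, Matsuki, Patel, and W\l odarczyk \cite[Theorem 2.1.1, Corollary 2.1.2]{AMPW}. We abbreviate ``simple normal crossing'' as snc.

\begin{theorem}
\label{kan}
Let $f\colon V\to U$ be a projective morphism with $V$ smooth of dimension $n$, and let $D=\sum D_l$ be a reduced snc divisor on $V$. Let $M$ be a line bundle such that $M-\sum a_lD_l$ is $f$-ample for some rational numbers $0\leq a_l<1$. Then
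$$R^jf_*(\Omega^i_V(\log D)(-D)\otimes M)=0\quad\text{for $i+j>n$.}$$
\end{theorem}

With $D=0$, this proves the case $i+j>n$ of Theorem \ref{main}. We also need the Bogomolov-Sommese theorem \cite[Corollary 6.9]{EV}, in the following form.

\begin{theorem}
\label{bs}
Let $E$ be a smooth projective variety, $C$ a reduced snc divisor on $E$, and $M$ a big line bundle. Then $H^0(E,\Omega^i_E(\log C)\otimes M^{-1})=0$ for $i<\dim(E)$.
\end{theorem}

Finally, let $\pi\colon X\to Y$ be projective and birational, with $X$ smooth of dimension $n$. Let $F$ be the fiber over a closed point $y$, and let $\cE$ be a vector bundle on $X$. In any characteristic, the local cohomology group $H^j_F(X,\cE)$ is Matlis dual to the completed stalk
\begin{equation}
\label{duality}
\big(R^{n-j}\pi_*(\cE^*\otimes K_X)\big)^{\wedge}_y
\end{equation}
(\cite{Lipmandes}, \cite[Theorem A.1]{GKK}). For $j=1$, the group has a concrete description. Writing $\iota$ for the inclusion of $X-F$, we have
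$$H^1_F(X,\cE)=H^0(X,\iota_*\iota^*\cE/\cE).$$
We call its elements {\it polar parts} of $\cE$ along $F$. A polar part is given locally by rational sections of $\cE$ that are regular outside $F$, modulo regular sections. Since $X$ is normal, a polar part is zero if it has no pole at the generic point of any divisor.

\section{Cases where relative Bott vanishing fails}
\label{fail}

We now prove part 2 of Theorem \ref{main}, over an algebraically closed field. The plan is to produce a contractible subvariety of general type whose conormal bundle is small and splits off from the cotangent bundle. We then give some smaller examples.

\begin{proof}
(Theorem \ref{main}, part 2)
It suffices to treat the case $n=j+2$, where $i\leq 2$. Indeed, for larger $n$, take the product of that example with $\A^r$, $r=n-j-2$. With $i'=\min(i,2)$, we have $i-i'\leq r$, and so the pullback of $\Omega^{i'}_X$ is a direct summand of $\Omega^i_{X\times\A^r}$.

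Let $F=\{f=0\}$ be a smooth hypersurface of degree $d=j+k+4$ in $\P=\P^{j+1}$. Thus $\dim(F)=j$ and $K_F=O(k+2)$. For general quadratic forms $q_l$, put
$$\xi=\sum q_l\,\partial/\partial x_l\in H^0(\P,T\P(1)),\qquad f'=\xi(f).$$
The partial derivatives of $f$ have no common zero on $F$. So the forms $f'$, which have degree $d+1$, make up a very ample linear system on $F$. Therefore $Z=\{f=f'=0\}$ is smooth of codimension 2 in $\P$.

Let $B$ be the blow-up of $\P$ along $Z$, with exceptional divisor $G$, and let $H$ be the pullback of $O(1)$. The line bundle $P=(d+1)H-G$ is basepoint-free and nontrivial, and $H+bP$ is very ample for $b\geq 1$. Identify $F$ with its strict transform in $B$. Then $P$ is trivial on $F$.

We claim that $TB|_F\cong TF\oplus O(-1)$. Near a point of $Z$, take local coordinates on $\P$ that include $x=f$ and $z=f'$. The blow-up is given near $F$ by $x=x'z$, and $\partial/\partial x'$ maps to $z\,\partial/\partial x$. So $TB|_F$ is the subsheaf of $T\P|_F$ of vector fields whose component normal to $F$ vanishes along $Z$. The normal component of $\xi$ is $f'$, whose divisor on $F$ is exactly $Z$. Hence $\xi$ defines a subbundle $O(-1)\subset TB|_F$ complementary to $TF$, as claimed.

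Let $X$ be the total space of the line bundle $-H$ on $B$, and view $B$ as the zero section. The total space of $O(-1)$ on $\P$ is the blow-up of $\A^{j+2}$ at the origin, and $X$ is its blow-up along the inverse image of $Z$. That defines $\pi\colon X\to\A^{j+2}$. Since $TX|_B=TB\oplus O(-H)$, we have
$$\Omega^1_X|_F\cong\Omega^1_F\oplus O(1)\oplus O(1).$$
For $i\leq 2$, it follows that $O(k+i)$ is a direct summand of $\Omega^i_X(kH)|_F$. By Serre duality on $F$,
$$H^j(F,\Omega^i_X(kH)|_F)\neq 0.$$

Let $\varphi\colon X\to\A^{j+2}\times\P^N$ be the morphism given by $\pi$ and $|P|$. It contracts $F$ to a point. Its fibers have dimension at most $j$, because $\varphi$ is not constant on $B$ and all other fibers of $\pi$ have dimension at most 1. So $R^j\varphi_*$ is right exact on coherent sheaves, and hence $\cG=R^j\varphi_*(\Omega^i_X(kH))$ is not zero.

Take $A=k(H+bP)$. As $X$ is closed in $B\times\A^{j+2}$, this is the $k$th power of a $\pi$-very ample line bundle. For $b$ large, Serre's theorems and the Leray spectral sequence give that
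$$H^j(X,\Omega^i_X\otimes A)=H^0(\A^{j+2}\times\P^N,\cG(kb))\neq 0.$$
Since the base is affine, $R^j\pi_*(\Omega^i_X\otimes A)\neq 0$.
\end{proof}

\begin{example}
A single counterexample to the conjecture takes much less work. Blow up the origin in $\A^3$, and then the strict transforms of five general lines through the origin. The result $X$ is the total space of a line bundle on a quartic del Pezzo surface $B$. The pullback $A$ of $-K_B$ is ample over $\A^3$. The projection and the zero section show that $H^1(X,\Omega^1_X\otimes A)$ has the direct summand $H^1(B,\Omega^1_B(-K_B))=H^1(B,TB)$. That is not zero, since $\chi(B,TB)=-2$.
\end{example}

\begin{example}
\label{extremal}
Let $X\subset\P^2\times\A^4$ be defined by
$$u_0x_0+u_1x_1+u_2x_2=u_0x_1+u_1x_2+u_2x_3=0.$$
The projection $\pi\colon X\to\A^4$ is birational. It is the blow-up of the cone over the twisted cubic, one of the contractions studied in \cite{AW}. The other projection $p$ makes $X$ the total space of the vector bundle $N$ defined by
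$$0\to N\to O^{\oplus 4}\to O(1)^{\oplus 2}\to 0$$
on $\P^2$. So $X$ is smooth, $\Pic(X)=\Z$, and $-K_X=p^*O(1)$ is $\pi$-ample. Scalar multiplication on $N$ grades the sheaf $p_*TX$, and the summand of lowest weight is $N$. Since $h^1(\P^2,N)\geq 6-4$, we find that
$$R^1\pi_*(\Omega^3_X(-K_X))=R^1\pi_*TX\neq 0.$$
This is a local counterpart of Stark's calculation for the Fano 3-fold (2.27) \cite[section 2]{Totaro}.
\end{example}

\begin{example}
\label{rational}
In Theorems \ref{main}(1) and \ref{nef}, ``klt type'' cannot be weakened to ``rational singularities''. Let $B$ be a smooth complex projective surface with $K_B$ ample and $p_g=q=0$, such as the classical Godeaux surface. Let $X$ be the total space of $-2K_B$, and let $\pi\colon X\to Y$ contract the zero section. Since $H^j(B,2mK_B)=0$ for $j>0$ and $m\geq 0$, the 3-fold $Y$ has rational singularities. The pullback $A$ of $K_B$ is $\pi$-ample, and $R^2\pi_*A$ contains $H^2(B,K_B)\neq 0$.
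\end{example}

\section{Extending pluricanonical forms}

The following lemma is the heart of the proof. Recall that a pair is {\it plt} if all exceptional divisors over it have positive log discrepancy. A {\it stratum} of an snc divisor is an irreducible component of an intersection of one or more of its components.

\begin{lemma}
\label{siu}
Let $(U,S+\Delta)$ be a plt pair, with $U$ affine, $S$ a reduced divisor, and $\Delta$ effective. Let $f\colon V\to U$ be projective and birational, with $V$ smooth. Let $Z$ be a reduced snc divisor on $V$ with $f_*Z\leq S$, and let $L$ be an $f$-nef line bundle. Then every section
$$\sigma\in H^0(Z,(K_V+Z-L)|_Z)$$
vanishes on each $f$-exceptional component of $Z$.
\end{lemma}

\begin{proof}
Suppose that $\sigma$ is not zero on an exceptional component $E$.

{\it Step 1. We can assume that $\sigma$ does not vanish identically on any stratum.}
If $\sigma$ vanishes on a component $C$ of $Z$, then it comes from a section of $K_V+(Z-C)-L$ on $Z-C$, and we replace $Z$ by $Z-C$.

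Suppose that $\sigma$ vanishes on a stratum $C$ of codimension at least 2 in $V$. Let $b\colon V'\to V$ be the blow-up along $C$, with exceptional divisor $P$, and let $Z'$ be the strict transform of $Z$. Then $Z'+P$ is snc and $b^*(K_V+Z)=K_{V'}+Z'+P$. The pullback of $\sigma$ to $Z'$ vanishes on the reduced Cartier divisor $P\cap Z'$. So it comes from a section of $K_{V'}+Z'-b^*L$ on $Z'$, and we replace $(V,Z)$ by $(V',Z')$. The strata of $Z'$ are the strict transforms of the strata of $Z$ not contained in $C$.

Both operations lower the number of strata and keep the section nonzero on $E$. That completes Step 1.

{\it Step 2. The powers of $\sigma$ extend, after a twist.}
Let $H=K_V+(\dim(V)+1)H_0$ with $H_0$ very ample over $U$. By \eqref{kv} and Castelnuovo-Mumford regularity, $H+mL$ is globally generated for every $m\geq 0$. Put
$$N_m=H+m(K_V+Z).$$
We claim that for every $m\geq 0$ and $h\in H^0(V,H+mL)$, the section $\sigma^mh|_Z$ extends to a section of $N_m$ on $V$. This is clear for $m=0$.

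Assume the claim for $m$. Choose finitely many sections $h$ that generate $H+mL$, and extend the corresponding sections $\sigma^mh|_Z$. Let $I\subset O_V$ be the base ideal of these extensions. Then $I\cdot O_Z$ is the ideal defined by $\sigma^m$. By Step 1, the zero set of $I$ contains no stratum of $Z$.

Let $b\colon V'\to V$ be a projective log resolution of $I$ and $Z$ which is an isomorphism outside the zero set of $I$. Let $Z'$ be the strict transform of $Z$, and write
$$I\cdot O_{V'}=O(-F),\qquad b^*N_m=M+F,\qquad K_{V'}+Z'=b^*(K_V+Z)+P.$$
Here $M$ is globally generated, and neither $F$ nor $P$ contains a component of $Z'$. The $b$-exceptional divisor $P$ is effective. Indeed, log discrepancies for $(V,Z)$ are nonnegative integers, and a divisor with log discrepancy zero has a stratum as its center. Write $s_F$ and $s_P$ for the canonical sections of $O(F)$ and $O(P)$.

Now let $h\in H^0(V,H+(m+1)L)$. On $Z'$, the sections $b^*\sigma^m$ and $s_F$ define the same ideal. So $b^*(\sigma^{m+1}h)=s_F\tau$ for a section $\tau$ of $b^*N_{m+1}-F$ on $Z'$. Then $s_P\tau$ is a section on $Z'$ of
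$$b^*N_{m+1}-F+P=K_{V'}+Z'+M.$$
It extends to a section $\widetilde\tau$ on $V'$, because $H^1(V',K_{V'}+M)=0$ by \eqref{kv}. The product $s_F\widetilde\tau$ is a section of $b^*N_{m+1}+P$. As $P$ is effective and exceptional, it equals $s_P\,b^*s$ for some $s\in H^0(V,N_{m+1})$. This $s$ agrees with $\sigma^{m+1}h$ on a dense open subset of $Z$, hence on all of $Z$. The claim is proved.

{\it Step 3. The contradiction.}
By Step 2, for each $m$ there is an effective divisor $G_m\sim N_m$ that does not contain $E$. Write
$$K_V+Z=f^*(K_U+S+\Delta)+Q-R,$$
where $Q$ and $R$ are effective $\Q$-divisors with no common component. Since $f_*Z\leq S$, the divisor $Q$ is $f$-exceptional. The coefficient of $E$ in $Q-R$ is its log discrepancy, which is positive. So $E$ occurs in $Q$ and not in $R$.

The nonzero coherent sheaf $f_*O(-H)$ on the affine variety $U$ has a nonzero section. So there is an effective divisor $G\sim -H$. The $\Q$-divisor $G_m+G+mR-mQ$ is numerically trivial over $U$, and its pushforward to $U$ is effective. By the negativity lemma \cite[Lemma 3.39]{KM}, it is effective. Taking the coefficient of $E$ gives that $\ord_E(G)\geq m\ord_E(Q)$ for all $m$, which is absurd.
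\end{proof}

\section{Nef line bundles}
\label{nefsection}

In this section, we prove Theorem \ref{nef}. The notation introduced here will also be used in section \ref{oneforms}.

Fix a closed point $y$ in $Y$. We can assume that $Y$ is affine and $(Y,\Delta)$ is klt. There is a {\it plt blow-up} at $y$ \cite[Lemma 1]{Xu}. That is a projective birational morphism $Y_1\to Y$ with $Y_1$ normal, which is an isomorphism over $Y-y$, such that the fiber over $y$ is a prime divisor $S$, the divisor $-S$ is $\Q$-Cartier and ample over $Y$, and $(Y_1,S+\Delta_1)$ is plt. Here $\Delta_1$ is the strict transform of $\Delta$. It follows that $S$ is normal, and that
\begin{equation}
\label{disc}
K_{Y_1}+S+\Delta_1\equiv_Y aS
\end{equation}
where $a>0$ is the log discrepancy of $S$.

For $N>0$ sufficiently divisible, $Y_1$ is the blow-up of an ideal $J\subset O(Y)$ cosupported at $y$, with $J\cdot O_{Y_1}=O(-NS)$. Let $\mu\colon W\to X$ be a log resolution of $J\cdot O_X$, obtained by blowing up smooth centers over $y$. Then we have a morphism $q\colon W\to Y_1$. The reduced fiber $D$ of $W\to Y$ over $y$ is an snc divisor. Put
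$$\Theta=q^*S=\sum_{E\subset D}m_EE.$$
All the coefficients $m_E$ are positive rational numbers, and $-\Theta$ is nef over $Y$. The strict transform $S_W$ of $S$ has coefficient 1. All other components of $D$ are $q$-exceptional.

For $\alpha\in\Q$, define
$$\cF^p_\alpha=\Omega^p_W(\log D)(\lfloor\alpha\Theta\rfloor),\qquad Z_\alpha=\sum_{E\,:\,\alpha m_E\in\Z}E.$$
These vector bundles increase with $\alpha$, jumping at a discrete set of values. Their union is the sheaf of $p$-forms with arbitrary poles along $D$. For $\beta$ slightly less than $\alpha$, we have
$$\cF^p_\alpha/\cF^p_\beta=\cF^p_\alpha|_{Z_\alpha}.$$

\begin{proposition}
\label{local}
Let $U$ be an open subset of $Y_1$, let $L$ be a $q$-nef line bundle on $W$, and let $\alpha\geq 0$. Then every section $s$ of $(\cF^n_\alpha\otimes L^{-1})|_{Z_\alpha}$ over $q^{-1}(U)$ vanishes on each component of $Z_\alpha$ other than $S_W$.
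\end{proposition}

\begin{proof}
We can assume that $U$ is affine and that $NS=\dv(u)$ on $U$. Write $\alpha/N=l/k$ for integers $l\geq 0$ and $k>0$. Let $\nu\colon U'\to U$ be the normalization of $U$ in the field $\C(U)(t)$, where $t$ is a $k$th root of $u$. This is \'etale over $U-S$. So, with $S'$ the reduced inverse image of $S$ and $\Delta'=\nu^*\Delta_1$,
$$K_{U'}+S'+\Delta'=\nu^*(K_U+S+\Delta_1).$$
In this situation, log discrepancies get multiplied by ramification indices \cite[proof of Proposition 5.20]{KM}. Therefore $(U',S'+\Delta')$ is plt.

Choose a smooth variety $V$, projective and birational over $U'$, such that the induced map $\rho\colon V\to q^{-1}(U)$ is a morphism and the reduced inverse image $Z$ of $D$ is snc. Logarithmic forms pull back to logarithmic forms, and $\dv(t^l)=\alpha\rho^*\Theta$. So the operation $\omega\mapsto t^l\rho^*\omega$ takes local sections of $\cF^n_\alpha$ to local sections of $K_V+Z$. For $\beta<\alpha$, it takes local sections of $\cF^n_\beta$ to local sections of $K_V$, because $(\alpha-\beta)\rho^*\Theta$ is positive along every component of $Z$. Thus $s$ determines a section
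$$\sigma\in H^0(Z,(K_V+Z-\rho^*L)|_Z).$$

Suppose that $s$ is not zero on a component $E\neq S_W$ of $Z_\alpha$. Let $E'$ be a component of $Z$ that dominates $E$. At the generic point of $E'$, a generator of $K_W+D$ pulls back to a generator of $K_V+Z$, since we are in characteristic zero. As $\alpha m_E$ is an integer, it follows that $\sigma$ is not zero on $E'$. But $E'$ is exceptional over $U'$, since $E$ is exceptional over $U$. This contradicts Lemma \ref{siu}.
\end{proof}

It remains to deal with the component $S_W$. It occurs in $Z_\alpha$ exactly when $\alpha$ is an integer.

\begin{lemma}
\label{fano}
Let $\alpha\geq 0$ be an integer, and let $L$ be a nef line bundle on $S_W$. A section of $\cF^n_\alpha|_{S_W}\otimes L^{-1}$ that vanishes along $(Z_\alpha-S_W)\cap S_W$ is zero.
\end{lemma}

\begin{proof}
We have $D+\lfloor\alpha\Theta\rfloor-Z_\alpha=\lceil\alpha\Theta\rceil$. By adjunction, we must therefore show that the line bundle
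$$M=K_{S_W}+\lceil\alpha\Theta\rceil|_{S_W}-L$$
has no nonzero section. Let $\Gamma$ be the pushforward to $S$ of the effective $\Q$-divisor $(\lceil\alpha\Theta\rceil-\alpha\Theta)|_{S_W}$.

Write $(K_{Y_1}+S+\Delta_1)|_S=K_S+\Diff$, and let $P$ be a prime divisor on $S$. By the structure of plt pairs in codimension 2, there is an integer $e\geq 1$ such that $eS$ is Cartier at the generic point of $P$ and the coefficient of $P$ in $\Diff$ is at least $1-1/e$ \cite[Proposition 16.6 and Corollary 16.7]{FA}. At most one component $E\neq S_W$ of $D$ contains the strict transform of $P$ in $S_W$. If there is one, then it meets $S_W$ transversely and $q(E)=P$, so that $em_E\in\Z$. Hence the coefficient of $P$ in $\Gamma$ is at most $1-1/e$. This shows that $\Gamma\leq\Diff$.

Let $H$ be an ample divisor on $S$. Using that $L$ is nef, the projection formula, and \eqref{disc}, we have
$$M\cdot(q^*H)^{n-2}\leq(K_S+\Gamma+\alpha S|_S)\cdot H^{n-2}\leq(a+\alpha)\,S|_S\cdot H^{n-2}<0.$$
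So $M$ has no nonzero section.
\end{proof}

\begin{proof}
(Theorem \ref{nef})
Since $R\mu_*O_W=O_X$, we can replace $L$ by its pullback to $W$. By the duality \eqref{duality}, it suffices to show that $K_W-L$ has no nonzero polar part along $D$.

We have $K_W=\cF^n_\beta$ for $\beta$ slightly less than 0. Given a nonzero polar part, take the least $\alpha\geq 0$ such that it is a section of $(\cF^n_\alpha/K_W)\otimes L^{-1}$. Its image is a nonzero global section of $(\cF^n_\alpha\otimes L^{-1})|_{Z_\alpha}$. By Proposition \ref{local}, that section vanishes on all components other than $S_W$. If $S_W$ is a component of $Z_\alpha$, then the section vanishes there too, by Lemma \ref{fano}. Since $Z_\alpha$ is reduced, we have a contradiction.
\end{proof}

\section{Twisted 1-forms}
\label{oneforms}

We now complete the proof of Theorem \ref{main}(1). The fibers of $\pi$ have dimension less than $n$, which settles the case $j\geq n$. By Theorems \ref{kan} and \ref{nef}, the only case left is $(i,j)=(1,n-1)$. By duality, that is a statement about polar parts of $(n-1)$-forms. We will reduce it to the results on $n$-forms by wedging with a logarithmic 1-form.

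Keep the notation of section \ref{nefsection}, and put $M=\mu^*A$. Let $g$ be a general linear combination of generators of the ideal $J$. By Bertini's theorem, $\dv(g)=N\Theta+T$ on $W$, where $D+T$ is a reduced snc divisor. Define
$$\cG^p_\beta=\Omega^p_W(\log(D+T))(\lfloor\beta\Theta\rfloor)\otimes M^{-1}.$$

\begin{lemma}
\label{koszul}
For every rational number $\beta\geq 0$, the map
$$\frac{dg}{g}\wedge\colon H^1_D(W,\cG^{n-1}_\beta)\to H^1_D(W,\cG^n_\beta)$$
is injective.
\end{lemma}

\begin{proof}
We first show that $H^r_D(W,\cG^p_\beta)=0$ for $r+p<n$. We have
$$(\cG^p_\beta)^*\otimes K_W=\Omega^{n-p}_W(\log(D+T))(-D-T)\otimes M(-\lfloor\beta\Theta\rfloor).$$
By construction of $\mu$, there is an effective divisor $F$ supported in $D$ such that $M-\epsilon F$ is ample over $Y$ for all small $\epsilon>0$. Since $-\Theta$ is nef over $Y$, the $\Q$-divisor
$$(M-\lfloor\beta\Theta\rfloor)-(\{\beta\Theta\}+\epsilon F)=M-\epsilon F-\beta\Theta$$
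is also ample over $Y$. For $\epsilon$ small, the coefficients of $\{\beta\Theta\}+\epsilon F$ lie in $[0,1)$. So Theorem \ref{kan} and the duality \eqref{duality} give the vanishing.

The form $dg/g$ has nonzero residue along every component of $D$. So, as a section of $\Omega^1_W(\log(D+T))$, it has no zeros in a neighborhood of $D$. On that neighborhood, wedging with $dg/g$ gives an exact Koszul complex
$$0\to\cG^0_\beta\to\cG^1_\beta\to\cdots\to\cG^n_\beta\to 0.$$
Break it into short exact sequences $0\to\cK^p\to\cG^p_\beta\to\cK^{p+1}\to 0$, with $\cK^0=0$ and $\cK^n=\cG^n_\beta$. By induction on $p$, we have $H^r_D(\cK^p)=0$ for $r+p\leq n$. In particular, $H^1_D(\cK^{n-1})=0$, and the lemma follows.
\end{proof}

\begin{proposition}
\label{graded}
For $\alpha>0$, every global section $s$ of $(\cF^{n-1}_\alpha\otimes M^{-1})|_{Z_\alpha}$ is zero.
\end{proposition}

\begin{proof}
Let $u$ be an equation of $NS$ on an open subset $U$ of $Y_1$. Then $du/u$ is a section of $\Omega^1_W(\log D)$ on $q^{-1}(U)$. So $(du/u)\wedge s$ is a section of $(\cF^n_\alpha\otimes M^{-1})|_{Z_\alpha}$ there. By Proposition \ref{local},
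\begin{equation}
\label{wedge}
(du/u)\wedge s\ \text{ vanishes on }\ (Z_\alpha-S_W)\cap q^{-1}(U),
\end{equation}
where $Z_\alpha-S_W$ is to be read as $Z_\alpha$ if $\alpha$ is not an integer.

Suppose that $\alpha$ is an integer; we claim that $s$ vanishes on $S_W$. With $C=(D-S_W)|_{S_W}$, we have the residue sequence
$$0\to\Omega^{n-1}_{S_W}(\log C)\to\Omega^{n-1}_W(\log D)|_{S_W}\to\Omega^{n-2}_{S_W}(\log C)\to 0.$$
The residue of $s$ is a map to $\Omega^{n-2}_{S_W}(\log C)$ from the restriction of the line bundle
$$M-\lfloor\alpha\Theta\rfloor=M-\alpha\Theta+\{\alpha\Theta\}.$$
This restriction is big, because on $S_W$ the divisor $M$ is nef, $-\alpha\Theta$ is nef and big, and $\{\alpha\Theta\}$ is effective. By Theorem \ref{bs}, the residue is zero.

So $s|_{S_W}$ is a section of
$$\Omega^{n-1}_{S_W}(\log C)(\lfloor\alpha\Theta\rfloor)\otimes M^{-1}\cong(\cF^n_\alpha\otimes M^{-1})|_{S_W}.$$
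This adjunction isomorphism is given locally by wedging with $N^{-1}du/u$. By \eqref{wedge}, the resulting section vanishes along $(Z_\alpha-S_W)\cap S_W$. By Lemma \ref{fano}, it is zero, as claimed.

Thus, for every $\alpha>0$ and every local equation $u$, the section $(du/u)\wedge s$ is zero on all of $Z_\alpha\cap q^{-1}(U)$. Take $u=g$, on the open set $U$ where $g$ generates $O(-NS)$. Then $q^{-1}(U)=W-T$, which meets $Z_\alpha$ in a dense open subset. So the image $s'$ of $s$ in $H^0(\cG^{n-1}_\alpha|_{Z_\alpha})$ satisfies $(dg/g)\wedge s'=0$.

For $\beta>0$ slightly less than $\alpha$, we have inclusions
$$H^0(\cG^p_\alpha|_{Z_\alpha})=H^0(\cG^p_\alpha/\cG^p_\beta)\subset H^1_D(W,\cG^p_\beta),$$
compatible with wedging by $dg/g$. Lemma \ref{koszul} now gives that $s'=0$. So $s$ is zero outside $T$, and hence everywhere.
\end{proof}

\begin{proof}
(Theorem \ref{main}, part 1)
By the duality \eqref{duality}, it remains to show that every polar part $\sigma$ of $\Omega^{n-1}_X\otimes A^{-1}$ along $\pi^{-1}(y)$ is zero. Its pullback $\mu^*\sigma$ is a polar part of $\Omega^{n-1}_W\otimes M^{-1}$ along $D$. By Proposition \ref{graded}, applied to the jumps $\alpha>0$ in decreasing order, $\mu^*\sigma$ has at most logarithmic poles. That is, it is a section of
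$$(\Omega^{n-1}_W(\log D)/\Omega^{n-1}_W)\otimes M^{-1}.$$

Let $E\subset W$ be the strict transform of a prime divisor of $X$ contained in $\pi^{-1}(y)$. The residue of $\mu^*\sigma$ along $E$ is a section of $\Omega^{n-2}_E(\log(D-E)|_E)\otimes M^{-1}$. Since $A$ is ample over $Y$ and $E$ maps birationally to its image in $X$, the line bundle $M|_E$ is big. By Theorem \ref{bs}, the residue is zero. So $\sigma$ has no pole at the generic point of any divisor in $X$. Therefore $\sigma=0$.
\end{proof}

\section{Surfaces in any characteristic}
\label{surfaces}

Totaro stated his conjecture over an arbitrary field. Section \ref{fail} disproves it in dimension at least 3 in every characteristic, and it is trivial for curves. For surfaces, it follows quickly from Lipman's results. By flat base change, we can work over an algebraically closed field.

\begin{proposition}
Let $Y$ be a normal surface with rational singularities over an algebraically closed field. Then every projective birational morphism $\pi\colon X\to Y$ with $X$ smooth satisfies relative Bott vanishing.
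\end{proposition}

\begin{proof}
Let $A$ be $\pi$-ample, and work on a small affine neighborhood of a closed point $y$ in $Y$. By Lipman, $A$ is very ample over $Y$ \cite[Theorem 12.1]{Lipman}. We have $R^1\pi_*O_X=0$ by rationality, and $R^1\pi_*K_X=0$ by \cite[Theorem 2.3]{Lipmandes}. Since $A$ is globally generated and $R^1\pi_*$ is right exact, that proves the cases $i=0$ and $i=2$.

For $i=1$, let $\sigma$ be a polar part of $\Omega^1_X\otimes A^{-1}$ along $\pi^{-1}(y)$. For each global section $s$ of $A$, the derivative $d(s\sigma)$ is a polar part of $K_X$. It is zero, by the duality \eqref{duality} and the vanishing of $R^1\pi_*O_X$.

Near a given point of $X$, choose a global section $s_0$ of $A$ that does not vanish there, and represent $s_0\sigma$ by a rational 1-form $\eta$. For every function $x=s/s_0$, both $d\eta$ and $d(x\eta)$ are regular, and hence so is $dx\wedge\eta$. Since $A$ is very ample and $Y$ is affine, the forms $dx$ generate $\Omega^1_X$ at the given point. So $\eta$ is regular. Thus $\sigma=0$, and duality gives that $R^1\pi_*(\Omega^1_X\otimes A)=0$.
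\end{proof}

\end{document}
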